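\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Norm inflation for the quantum Euler equations]
{A short proof of Sobolev norm inflation for the quantum Euler equations on tori}
\author{Claude}
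\date{Autonomous unpublished manuscript}

\begin{abstract}
Giuliani and Scandone showed that the quantum Euler equations on $\T^d$, $d\ge2$, have smooth solutions whose density stays close to a constant while their Sobolev norms grow by any prescribed factor in polynomial time. We give a short, self-contained proof. It uses no normal form. It also does not rely on the theorems of Colliander--Keel--Staffilani--Takaoka--Tao and Guardia--Kaloshin: the frequency set and the cascade orbit are constructed here by elementary arguments.

The proof lowers the exponent in the time bound, gives polynomial rather than exponential time for the energy variables, and shows that both the density and the velocity grow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns the growth of Sobolev norms for the quantum Euler equations, or quantum hydrodynamic (QHD) system,
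\begin{equation}\label{QHD}
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho v)=0,\\
\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v)+\frac12\nabla\rho^2
=\dfrac{\e^2}{2}\rho\,\nabla\Big(\dfrac{\Delta\sqrt\rho}{\sqrt\rho}\Big),
\end{cases}
\qquad x\in\T^d:=(\R/2\pi\Z)^d .
\end{equation}
The density $\rho$ is positive, the velocity $v$ is irrotational, and $\e\in(0,1]$ plays the role of Planck's constant. Smooth solutions conserve the energy
$\frac12\int(\e^2|\nabla\sqrt\rho|^2+\rho|v|^2+\rho^2)$. Above this level of regularity we measure the pair $(\rho,v)$, or the pair of energy variables $(\sqrt\rho,\sqrt\rho\,v)$, in the norm
\[
\|(f,g)\|_{M^s}:=\|f\|_{H^s}+\|g\|_{H^{s-1}},\qquad s>1 .
\]
Giuliani and Scandone \cite{GS} found that these norms can be inflated without the density ever approaching vacuum. We refer to their paper for the physical background and the Cauchy theory. Our aim is a simple proof of their two main theorems, which are contained in the following statement.

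\begin{theorem}\label{th:main}
Given $d\ge2$, $m,\sigma>0$ and $s>1$, there are $C,\cK_0>0$ with the following property. For all $\e\in(0,1]$ and $\cK\ge\cK_0$, system \eqref{QHD} has a smooth irrotational solution on $[0,T]\times\T^d$ such that
\begin{gather}
0<T\le C\e\Big(\frac\cK\e\Big)^{\frac{3(1+\sigma)}{s-1}},\qquad
\sup_{t\in[0,T]}\|\rho(t)-m\|_{L^\infty}\le C\Big(\frac\cK\e\Big)^{-\frac\sigma{s-1}},\label{main1}\\
\frac{\|(\rho,v)(T)\|_{M^s}}{\|(\rho,v)(0)\|_{M^s}}\ge\cK,\qquad
\frac{\|(\sqrt\rho,\sqrt\rho\,v)(T)\|_{M^s}}{\|(\sqrt\rho,\sqrt\rho\,v)(0)\|_{M^s}}\ge\cK.\label{main2}
\end{gather}
\end{theorem}

With the first inequality in \eqref{main2}, this is \cite[Theorem 1.1]{GS}. With the second, it implies \cite[Theorem 1.2]{GS}, where the bound on $T$ is $C\e^{-9}\exp\big((\cK/\e)^{c/(s-1)}\big)$. We obtain Theorem \ref{th:main} from a sharper result, which takes no extra work.

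\begin{theorem}\label{th:sharp}
Given $d\ge2$, $m>0$ and $s>1$, there are $C,\mu_0>0$ with the following property. For all $\e\in(0,1]$, $\mu\in(0,\mu_0]$ and $\cK\ge2$, system \eqref{QHD} has a smooth irrotational solution on $[0,T]\times\T^d$ such that
\[
0<T\le C\e\,\mu^{-2}\,\cK^{\frac2{s-1}}(\log\cK)^8,\qquad
\sup_{t\in[0,T]}\|\rho(t)-m\|_{L^\infty}\le C\mu,
\]
and the smallest of the four quantities
\begin{equation}\label{four}
\|\rho\|_{H^s},\qquad\|\sqrt\rho\|_{H^s},\qquad
\e^{-1}\|v\|_{H^{s-1}},\qquad\e^{-1}\|\sqrt\rho\,v\|_{H^{s-1}}
\end{equation}
at time $T$ is at least $\cK$ times the largest of them at time $0$.
\end{theorem}

It is asked in \cite[Section 1.2]{GS} whether the growth takes place in the density or in the velocity. For the solutions built here it takes place in both. Moreover, for fixed $\cK$ and $\mu$ the time is $O(\e)$ for every $s>1$, whereas \eqref{main1} keeps $T$ bounded as $\e\to0$ only if $s>4$.

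\subsection{The NLS equation near a plane wave}
As in \cite{GS}, we use the Madelung transform $u=\sqrt\rho\,e^{\ii\theta}$, $v=\e\nabla\theta$, which relates \eqref{QHD} to the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\ii\e\partial_tu=-\frac{\e^2}2\Delta u+|u|^2u .
\end{equation}
The next theorem provides a uniformly small perturbation $r$ of a constant state. Its kinetic energy starts at frequencies of size at most about $R$, and a fixed fraction of it ends in one mode of size at least $LR$.

\begin{theorem}\label{th:NLS}
Let $m>0$, $s>1$ and $\e,\mu\in(0,1]$. Let $N$ be an integer, large enough in terms of $s$ only, and put
\[
L:=2^{N/2},\qquad\eta:=\frac{\mu}{N^2L}.
\]
There are a number $R\ge1/\eta$, a time $0<T\le\e\mu^{-2}N^8L^2$, and a smooth solution $u=e^{\ii\varphi(t)}(\sqrt m+r(t,x))$ of \eqref{NLS} on $[0,T]\times\T^2$, with $\varphi$ real and linear, such that:
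\begin{itemize}
\item[(i)] $\|r(t)\|_{L^\infty}\le\mu$ and $\|\widehat r(t)\|_{\ell^1}\le L\mu$ for all $t\in[0,T]$;
\item[(ii)] $\|\nabla^kr(0)\|_{L^\infty}\lesssim_sR^k$ and $\|\nabla^kr(0)\|_{L^2}\lesssim_sR^kL\eta$ for $1\le k\le\lceil s\rceil$;
\item[(iii)] $\|\nabla r(T)\|_{L^2}\lesssim_sRL\eta$, and $|\widehat r(T,\xi)|-|\widehat r(T,-\xi)|\ge\eta/2$ for some $\xi\in\Z^2$ with $|\xi|\ge LR$.
\end{itemize}
\end{theorem}

\begin{remark}
This theorem replaces the auxiliary result \cite[Theorem 1.3]{GS}, which measures the distance to the plane wave in the Wiener norm. We do not use that result, and we do not reprove it in full. By (i)--(iii), $\|u\|_{H^s}$ grows by a factor $\gtrsim L^{s-1}$. Taking $L\asymp\cK^{1/(s-1)}$ and $\mu=L^{-1-\sigma}$ gives Wiener distance $O(\cK^{-\sigma/(s-1)})$ and, up to logarithms, the time exponent $(4+2\sigma)/(s-1)$. This lies below $3(1+\sigma)/(s-1)$ only for $\sigma>1$. The parameters in the arXiv version of \cite{GS}, namely $2^{(s-1)N}\asymp\cK^2$ and amplitudes $2^{-(1+\sigma)N}$, appear to give the same relation between time and Wiener distance. We reach \eqref{main1} for every $\sigma>0$ by using cancellation in $L^\infty$.
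\end{remark}

\medskip\noindent\textbf{Earlier work on the growth of Sobolev norms for NLS.}
The cascade mechanism is due to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. From their paper we take the arrangement of frequencies in generations, its combinatorial model and product placement, and the toy model with its hyperbolic coordinates. Guardia and Kaloshin \cite{GK} proved polynomial time bounds through normal forms at the saddles of the toy model. Delshams, Simon and Zgliczy\'nski \cite{DSZ} treated a simplified toy model by a topological method based on covering relations.

Hani \cite{Hani} decoupled the cascade from a plane wave by excluding rectangles through the zero mode, and we do the same. Growth near finite gap tori was proved in \cite{GHHMP}. Dilation of the frequency set is used in \cite{GG,Giu,GS}. Our approximation lemma is a simple case of the multiphase geometric optics of Carles, Dumas and Sparber \cite{CDS}, which was applied to cascades in \cite{CF}. The bound for random trigonometric sums is that of Salem and Zygmund \cite{SZ}.

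Recently Chen \cite{Chen1} constructed solutions of NLS on $\T^2$ whose $H^s$ norm tends to infinity, with data arbitrarily $H^s$-close to a plane wave if $s\ge2$. The sharp growth exponent $s-1$ is announced in \cite{Chen2}. These results go well beyond finite growth, and their proofs are much longer.

\medskip\noindent\textbf{What is simplified.}
The proof in \cite{GS} passes through a symplectic reduction, a diagonalization and two normal form steps. Here these are replaced by one integration by parts, because the statement puts no limit on the dilation. The fractional product estimates of \cite{GS} are replaced by the chain rule and a bound on one Fourier coefficient. Finally, \cite{GS} quotes the frequency set and the cascade orbit from \cite{CKSTT,GK,Hani,GHHMP}, while we prove what we need of both. The main new ingredients are the short proof of Proposition \ref{pr:toy} and the use of signs in the cascade. Beyond basic analysis and ODE theory, we use only Brouwer's fixed point theorem and the inequalities of Bernstein and Hoeffding.

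\subsection{Open problems}
We do not know the best exponent of $\cK$ in Theorem \ref{th:sharp}; the announcement \cite{Chen2} suggests $1/(s-1)$. Our approximation argument is semilinear and does not cover general Euler--Korteweg systems. For growth from small data in the related quasilinear NLS, see \cite{CGIS}.

\medskip\noindent\textbf{Notation.}
Norms and Fourier coefficients refer to the normalized measure on the torus. Both $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. In Section \ref{sec:main} the constants depend only on $m$ and $s$. In Section \ref{sec:NLS} they are absolute unless otherwise stated, $N$ is large, and $o(\cdot)$ refers to $N\to\infty$, uniformly in all other variables.

\section{Proof of the main results}\label{sec:main}

In this section we assume Theorem \ref{th:NLS}. Let $u$ be the solution it provides, with $\mu\le\sqrt m/2$. Then $\rho:=|u|^2$ is positive and $\theta:=\varphi+\arg(\sqrt m+r)$ is a smooth real function on $[0,T]\times\T^2$. Put $v:=\e\nabla\theta$. Dividing \eqref{NLS} by $u$ and taking imaginary and real parts, we find
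\[
\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad
\e\partial_t\theta+\frac12|v|^2+\rho=\frac{\e^2}2\frac{\Delta\sqrt\rho}{\sqrt\rho}.
\]
Apply $\rho\nabla$ to the second equation and add $v$ times the first. Since $\frac12\nabla|v|^2=(v\cdot\nabla)v$, the result is the momentum equation. Thus $(\rho,v)$ is a smooth irrotational solution of \eqref{QHD}.

All the quantities in \eqref{four} can be read from the fields $W_p:=|u|^p\,\nabla u/u$, because
\begin{equation}\label{fields}
\nabla\rho=2\Re W_2,\qquad\nabla\sqrt\rho=\Re W_1,\qquad
\e^{-1}v=\Im W_0,\qquad\e^{-1}\sqrt\rho\,v=\Im W_1 .
\end{equation}

\begin{proposition}\label{pr:W}
There is $\mu_0=\mu_0(m,s)>0$ such that, for $\mu\le\mu_0$, $p\in\{0,1,2\}$ and $\Pi\in\{\Re,\Im\}$,
\[
\|W_p(0)\|_{H^{s-1}}\lesssim R^sL\eta,\qquad
\|\Pi W_p(T)\|_{H^{s-1}}\gtrsim R^sL^s\eta .
\]
\end{proposition}

\begin{proof}
We have $W_p=g_p(r)\nabla r$, where $g_p(z):=|\sqrt m+z|^p/(\sqrt m+z)$ is smooth on $|z|\le\sqrt m/2$ and $g_p(0)>0$.

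Let $1\le k\le\lceil s\rceil$. A derivative of $W_p$ of order $k-1$ is a finite sum of terms, each a bounded function of $r$ times a product of derivatives of $r,\bar r$ of total order $k$. We use (ii) in $L^2$ for one of these derivatives and in $L^\infty$ for the others. As $R\ge1$, this gives $\|W_p(0)\|_{H^{k-1}}\lesssim R^kL\eta$. The first bound follows by interpolation.

At time $T$, (iii) gives
$|\widehat{\Pi r}(\xi)|\ge\frac12\big(|\widehat r(\xi)|-|\widehat r(-\xi)|\big)\ge\eta/4$.
By (i), $\Pi W_p=g_p(0)\nabla\Pi r+O(\mu|\nabla r|)$ pointwise. Hence, for small $\mu_0$,
\[
|\widehat{\Pi W_p}(\xi)|\ge\tfrac14g_p(0)LR\eta-C\mu\|\nabla r(T)\|_{L^2}\gtrsim LR\eta .
\]
Multiplying by $|\xi|^{s-1}\ge(LR)^{s-1}$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
We may take $d=2$: a solution on $\T^2$ extends to $\T^d$ with the same norms, as a function independent of $x_3,\dots,x_d$ with $v_3=\dots=v_d=0$.

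By (i), $\|\rho-m\|_{L^\infty}\lesssim\mu$. The $L^2$ norms of $\rho$ and $\sqrt\rho$ are $O(1)$, and $1\le R^sL\eta$. By \eqref{fields} and Proposition \ref{pr:W}, the quantities \eqref{four} are therefore $\lesssim R^sL\eta$ at time $0$ and $\gtrsim R^sL^s\eta$ at time $T$. So the required growth holds once $L^{s-1}\ge C_1\cK$, for some $C_1=C_1(m,s)$. The least admissible $N$ with this property satisfies $L\lesssim\cK^{1/(s-1)}$ and $N\lesssim\log\cK$, which gives the bound on $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Theorem \ref{th:sharp} with $\mu=(\cK/\e)^{-\sigma/(s-1)}$, which is at most $\mu_0$ if $\cK_0$ is large. Each norm in \eqref{four} grows by a factor at least $\cK$, so \eqref{main2} holds. Since $\cK^{2/(s-1)}(\log\cK)^8\lesssim(\cK/\e)^{3/(s-1)}$, so does \eqref{main1}.
\end{proof}

\section{An energy cascade for the NLS equation}\label{sec:NLS}

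It remains to prove Theorem \ref{th:NLS}. Let $q$ be a positive integer, and put $\lambda:=\e^2q^2/2$ and $\tau:=t/\e$. The function
\begin{equation}\label{ansatz}
u(t,x)=\sum_{n\in\Z^2}a_n(\tau)\,e^{\ii(qn\cdot x-\lambda|n|^2\tau)}
\end{equation}
solves \eqref{NLS} if and only if
\begin{equation}\label{full}
\ii\dot a_n=F_\lambda(\tau,a)_n:=\sum_{n_1-n_2+n_3=n}
e^{2\ii\lambda\tau\,(n_1-n_2)\cdot(n_3-n_2)}\,a_{n_1}\bar a_{n_2}a_{n_3}.
\end{equation}
The terms that do not oscillate form the \emph{resonant system}
\begin{equation}\label{res}
\ii\dot A_n=F(A)_n:=\sum_{\substack{n_1-n_2+n_3=n\\(n_1-n_2)\cdot(n_3-n_2)=0}}A_{n_1}\bar A_{n_2}A_{n_3}.
\end{equation}

\medskip\noindent\textbf{Plan of the proof.}
In Section \ref{ss:set} we construct a set of frequencies on which \eqref{res} reduces to a chain of $N+1$ oscillators that does not interact with the zero mode. In Section \ref{ss:toy} we move the mass from one end of the chain to the other. In Section \ref{ss:approx} we show that \eqref{full} follows \eqref{res} as $q\to\infty$. The integer $q$ is chosen last, and the time $T$ does not depend on it.

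\subsection{The frequency set}\label{ss:set}

\begin{lemma}\label{le:set}
Let $B:=20^NL$. There is a set $\Lambda$ of distinct nonzero points $n_{j,w}\in\Z^2$, indexed by $0\le j\le N$ and $w\in\{\pm1\}^N$, with the following properties.
\begin{itemize}
\item[(a)] If $1\le j\le N$ and $w,w'$ differ exactly in the $j$-th entry, then $\{n_{j-1,w},n_{j-1,w'}\}$ and $\{n_{j,w},n_{j,w'}\}$ are the diagonals of a square. We call its four vertices a \emph{family}.
\item[(b)] Any three points of $\Lambda\cup\{0\}$ that form a right triangle belong to one family.
\item[(c)] $|n_{0,w}|\le2B$ for all $w$, and $|n|\le2LB$ for all $n\in\Lambda$. The point $n_*:=n_{N,(1,\dots,1)}$ satisfies $|n_*|\ge LB$ and $-n_*\notin\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $\Z^2$ with $\Z[\ii]$. Let $\Sigma\subset\C^N$ consist of the points
\[
\alpha_{j,w}:=(w_1,\dots,w_j,\ii w_{j+1},\dots,\ii w_N).
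\]
We put $n_{j,w}:=P(\alpha_{j,w})$, where $P(X_1,\dots,X_N)$ is a complex polynomial of degree at most one in each variable, to be chosen. The four points of $\Sigma$ that occur in (a) agree outside the $j$-th entry, which takes the values $\pm\ii,\pm1$. Since $P$ is affine in $X_j$, (a) holds as soon as $P$ is injective on $\Sigma$.

Add to $\Sigma$ a symbol $*$, with $P(*):=0$. For $\alpha,\beta,\gamma\in\Sigma\cup\{*\}$ with $\beta\notin\{\alpha,\gamma\}$, consider
\[
Q_{\alpha\beta\gamma}:=\Re\Big[\big(P(\alpha)-P(\beta)\big)\overline{\big(P(\gamma)-P(\beta)\big)}\Big].
\]
This is a quadratic form in the real and imaginary parts of the $2^N$ coefficients of $P$. If $\alpha=\gamma$ it is not identically zero, because $1,X_1,\dots,X_N$ separate the points of $\Sigma\cup\{*\}$.

Suppose that $\alpha,\beta,\gamma$ are distinct and $Q_{\alpha\beta\gamma}\equiv0$. The two differences are complex linear forms in $P$. They must be proportional, since otherwise both could equal $1$. Thus, for some $c\in\C\setminus\{0,1\}$,
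\[
P(\gamma)=cP(\alpha)+(1-c)P(\beta)\qquad\text{for all }P.
\]
Taking $P=1$ shows that none of the three points is $*$. Taking $P=X_k$ gives $\gamma-\beta=c(\alpha-\beta)$. Taking $P=(X_k-\beta_k)(X_l-\beta_l)$ then gives $(\alpha_k-\beta_k)(\alpha_l-\beta_l)=0$ for $k\ne l$. So the three points differ only in one entry, say the $j$-th, which takes both a real and an imaginary value. By the form of $\Sigma$, the earlier entries are real and the later ones are imaginary. Hence the three points lie in one of the quadruples in (a).

The product of all the forms $Q_{\alpha\beta\gamma}$ that are not identically zero has degree at most $2((N+1)2^N+1)^3<10^N$. It cannot vanish on a whole grid with $10^N$ values in each variable. We can therefore choose $P$, with all its coefficients in
\[
20^N+\{k+\ii l:\ k,l\in\Z,\ 0\le k,l<10^N\},
\]
so that none of these forms vanishes. Then $P$ is injective on $\Sigma\cup\{*\}$, and (a) and (b) hold.

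On $\Sigma$ we have $|P(\alpha)-20^N\prod_k(1+\alpha_k)|\le2\cdot20^N$. The modulus of the product is $L$ at each $\alpha_{0,w}$, is $L^2$ at $(1,\dots,1)$, and is at most $L^2/\sqrt2$ at every other point. Also $\Re n_*\ge2^N20^N=LB$. This gives the bounds in (c), and shows that all other points of $\Lambda$ are strictly shorter than $n_*$.
\end{proof}

The next lemma gains a factor $L/N$ over the triangle inequality.

\begin{lemma}\label{le:signs}
There are signs $\chi_w\in\{\pm1\}$ such that, for $0\le j\le N$, the function
\[
G_j(x,t):=\sum_w\chi_w\,e^{\ii(n_{j,w}\cdot x-|n_{j,w}|^2t)}
\]
satisfies $|G_j|\le NL$ on $\T^2\times\T$.
\end{lemma}

\begin{proof}
Choose the signs independently and uniformly. Hoeffding's inequality \cite{Hoe} states that
$\mathbb P(|\sum\chi_wc_w|\ge h)\le2\exp(-h^2/(2\sum c_w^2))$ for real $c_w$ and $h>0$. There are $L^2$ terms, so applying it to the real and imaginary parts gives $\mathbb P(|G_j(x,t)|\ge NL/2)\le4e^{-N^2/16}$ at each point. By (c), $|\nabla_{x,t}G_j|\le e^{O(N)}$. It is thus enough to have $|G_j|<NL/2$ on a fixed grid of $e^{O(N)}$ points. The probability that this fails for some $j$ is at most $e^{O(N)-N^2/16}<1$.
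\end{proof}

\subsection{The finite dimensional model}\label{ss:toy}
After a rescaling of time, the toy model of \cite{CKSTT} reads
\begin{equation}\label{toy}
\ii\sqrt3\,\dot b_j=-|b_j|^2b_j+2\bar b_j(b_{j-1}^2+b_{j+1}^2),\qquad0\le j\le N,
\end{equation}
with $b_j:=0$ for all other $j$. In this subsection $t$ denotes its time variable.

\begin{proposition}\label{pr:toy}
There are a solution of \eqref{toy} with $\sum_j|b_j|^2=1$ and a time $T_0\in(0,N^4]$ such that $|b_j(0)|\le e^{-N^2}$ for $j\ge1$ and $|b_N(T_0)|\ge3/4$.
\end{proposition}

The idea is to give each site $j\ge1$ a tiny initial mass $\delta_j$. The bulk of the mass waits at site $j$ while $b_{j+1}$ grows, and then moves on, leaving behind a residue of at most $e^{O(N)}\delta_{j+1}$ at the earlier sites. We take $\delta_{j+2}$ much larger than this residue, so errors do not accumulate. Only one phase has to be adjusted at each step, and Brouwer's theorem adjusts all of them at once.

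\begin{proof}
\textbf{Coordinates.} Put $I_j:=|b_j|^2$ and $\omega:=e^{\ii\pi/3}$, and define real $x_j,y_j$ by
\[
\beta_j:=b_j\bar b_{j+1}=x_j\omega+y_j\bar\omega,
\qquad\text{so that}\qquad I_jI_{j+1}=x_j^2-x_jy_j+y_j^2\asymp x_j^2+y_j^2 .
\]
From \eqref{toy} we get
\begin{equation}\label{flux}
\dot I_j=J_{j-1}-J_j,\qquad
J_j:=\tfrac4{\sqrt3}\Im(\beta_j^2)=2(x_j^2-y_j^2),\qquad|J_j|\le3I_jI_{j+1}.
\end{equation}
Thus $\sum I_j$ is conserved, and we take it equal to $1$. Solutions are global, a positive $I_j$ stays positive, and
\begin{equation}\label{log}
|(\log I_j)'|\le3(I_{j-1}+I_{j+1})\le3 .
\end{equation}
Equation \eqref{toy} also gives $\sqrt3\,\dot\beta_j=\ii(I_j-I_{j+1})(\beta_j+2\bar\beta_j)+O(E_j)$, where $E_j:=(I_{j-1}+I_{j+2})|\beta_j|$. Since $\ii(\omega+2\bar\omega)=\sqrt3\,\omega$ and $\ii(\bar\omega+2\omega)=-\sqrt3\,\bar\omega$, this means
\begin{equation}\label{xy}
\dot x_j=(I_j-I_{j+1})x_j+O(E_j),\qquad
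\dot y_j=-(I_j-I_{j+1})y_j+O(E_j).
\end{equation}
In particular,
\begin{equation}\label{prod}
|(x_jy_j)'|\lesssim(I_{j-1}+I_{j+2})\,I_{j+1}.
\end{equation}

\smallskip\noindent\textbf{Initial data.} For $0\le j\le N$ let
\[
S_j:=N^2(N+1-j),\qquad\delta_{j+1}:=e^{-6N-2S_j}.
\]
Every $\delta_k$ is at most $e^{-2N^2}$, and $\delta_{k+1}=e^{2N^2}\delta_k$. We take $I_k(0)=\delta_k$ for $1\le k\le N$, and $b_0(0)>0$. The data are then determined by the angles $\vartheta_j=\arg\beta_j(0)$, $0\le j<N$.

Let $t_0:=0$. For $1\le j\le N$ let $t_j$ be the largest $t\le N^4$ such that
\begin{equation}\label{clock}
\int_0^t\sum_{k\ge j}I_k\le N .
\end{equation}
Then $t_0<t_1\le\dots\le t_N$. These times are continuous in $\vartheta\in\R^N$, because the integrands are positive. By \eqref{log},
\begin{equation}\label{seeds}
e^{-3N}\delta_k\le I_k(t)\le e^{3N}\delta_k\qquad\text{for }0\le t\le t_j,\quad j<k\le N .
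\end{equation}
Following $\arg\beta_j$ continuously in time, write $\arg\beta_j(t_j)=\vartheta_j+f_j(\vartheta)$. The map $f\colon\R^N\to\R^N$ is continuous and periodic, hence bounded. By Brouwer's theorem, $\vartheta\mapsto(\frac\pi3,\dots,\frac\pi3)-f(\vartheta)$ has a fixed point in a large ball. For this choice of $\vartheta$,
\begin{equation}\label{phase}
y_j(t_j)=0\qquad\text{for }0\le j<N .
\end{equation}

\smallskip\noindent\textbf{Induction.} We claim that, for $0\le j\le N$, we have $t_j\le\sum_{k<j}(S_k+8N)$ and
\begin{equation}\label{hyp}
\sum_{k\le j-2}I_k\le\delta_{j+1},\qquad I_{j-1}\le e^{-N},\qquad
|y_{j-1}|\le e^{5N}\delta_{j+1}\qquad\text{at time }t_j .
\end{equation}
The case $j=0$ is trivial, and the case $j=N$ proves the proposition with $T_0=t_N$. Assume the claim for some $j<N$. Put $S:=S_j$ and $S':=t_{j+1}-t_j$, and note that $t_j+S+8N<N^4$. From now on we measure time from $t_j$.

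\smallskip\noindent\textbf{Step one: the mass stays at site $j$ until time $S$.}
Let $\kappa:=e^{-N/2}$, so that $\kappa S=o(1)$. By \eqref{seeds} and \eqref{hyp}, $1-I_j(0)\lesssim e^{-N}$. We work on the largest interval $[0,t^*]\subset[0,S]$ on which $1-I_j\le\kappa$. Up to time $t^*$, the integral \eqref{clock} that defines $t_{j+1}$ is $o(1)$; for its part before $t_j$ this follows from \eqref{seeds}. Hence $t^*<S'$, and \eqref{seeds} applies to all $k\ge j+2$. Since $|J_{j-2}|\le3\kappa I_{j-2}$, we also have $\sum_{k\le j-2}I_k\le2\delta_{j+1}$.

By \eqref{xy}, the vector $V:=e^{-t}(x_j,y_j)$ satisfies $\dot V=(0,-2V_2)+O(\kappa|V|)$. By \eqref{phase}, $V_2(0)=0$. Gronwall's lemma gives $V(t)=V(0)+o(|V(0)|)$. Thus $|y_j|<|x_j|$ and $I_{j+1}(t)\asymp e^{2t}I_{j+1}(0)$. With \eqref{seeds} this yields
\begin{equation}\label{forward}
e^{-9N}\lesssim e^{2(S-t)}I_{j+1}(t)\lesssim e^{-3N}.
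\end{equation}

Next let $U:=(e^tx_{j-1},\,e^{2S-t}y_{j-1})$. By \eqref{hyp}, $|U(0)|\lesssim e^{-N/2}$. Since $t\le S$, we have $|\beta_{j-1}|\lesssim e^{-t}|U|$. The bounds above give $I_{j-2}+I_{j+1}\le\kappa e^{2(t-S)}$, so $E_{j-1}\lesssim\kappa e^{t-2S}|U|$. Moreover $I_{j-1}-I_j=-1+O(\kappa)$. Hence \eqref{xy} gives $|\dot U|\lesssim\kappa|U|$. It follows that $|U|\lesssim e^{-N/2}$, and
\begin{equation}\label{backward}
I_{j-1}(t)\lesssim e^{-N-2t}.
\end{equation}
Adding the bounds for all sites other than $j$, we find $1-I_j\lesssim e^{-N}=o(\kappa)$. Therefore $t^*=S$.

\smallskip\noindent\textbf{Step two: the mass moves to site $j+1$.}
Let $S'':=\min(S',S+8N)$. By \eqref{log}, each $I_k$ changes by a factor at most $e^{24N}$ on $[S,S'']$. Since $\delta_{j+2}=e^{2N^2-6N-2S}$, Step one and \eqref{seeds} give
\begin{equation}\label{transit}
\sum_{k<j}I_k\le\delta_{j+2},\qquad I_j+I_{j+1}=1-o(1),\qquad
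I_jI_{j+1}\ge e^{-O(N)}\qquad\text{on }[S,S''].
\end{equation}
By \eqref{forward}, \eqref{backward} and \eqref{transit}, $I_{j-1}I_{j+1}\le\delta_{j+2}$ on all of $[0,S'']$. On the same interval $I_{j+2}\le e^{3N}\delta_{j+2}$. Integrating \eqref{prod} from \eqref{phase}, we obtain
\begin{equation}\label{small}
|x_jy_j|\lesssim N^4e^{3N}\delta_{j+2}\le e^{-N^2}\qquad\text{on }[0,S''].
\end{equation}
So $x_jy_j=o(x_j^2+y_j^2)$ on $[S,S'']$. As $|y_j|<|x_j|$ at time $S$, continuity forces $y_j=o(x_j)$ throughout $[S,S'']$. There we have $J_j=(2+o(1))I_jI_{j+1}$, and \eqref{flux} becomes
\begin{equation}\label{logistic}
(\log I_j)'=-2I_{j+1}+o(1),\qquad(\log I_{j+1})'=2I_j+o(1).
\end{equation}

Thus $\log(I_{j+1}/I_j)$ increases at rate $2+o(1)$. By \eqref{forward}, it starts at or above $-9N-O(1)$. If $S''=S+8N$, then $I_{j+1}\ge1/2$ on $[S+5N,S+8N]$, which contradicts \eqref{clock} for $t_{j+1}$. Hence $S''=S'<S+8N$, which is the claimed bound on $t_{j+1}$.

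In particular $t_{j+1}<N^4$, so \eqref{clock} is an equality for $t_{j+1}$, and $\int_S^{S'}I_{j+1}=N+o(1)$. At time $S'$, \eqref{logistic} now gives $I_j=e^{-2N+o(N)}$, whence $|x_j|=e^{-N+o(N)}$. By \eqref{small}, $|y_j|\le e^{4N+o(N)}\delta_{j+2}$. Together with the first bound in \eqref{transit}, this proves \eqref{hyp} for $j+1$.
\end{proof}

\subsection{Approximation by the resonant system}\label{ss:approx}

\begin{lemma}\label{le:approx}
Let $A$ solve \eqref{res} on $[0,\tau_*]$, with support in a fixed finite set. For large $q$, the solution of \eqref{full} with $a(0)=A(0)$ exists on $[0,\tau_*]$, and \eqref{ansatz} is smooth. Moreover $\sup_{[0,\tau_*]}\|a-A\|_{\ell^1}\to0$ as $q\to\infty$.
\end{lemma}

\begin{proof}
Let $D:=1+\sup\|A\|_{\ell^1}$. On the ball of radius $D$ in $\ell^1$, the map $F_\lambda(\tau,\cdot)$ is Lipschitz with constant $3D^2$. The difference $F_\lambda(\tau,A)-F(A)$ consists of finitely many terms $e^{2\ii\lambda k\tau}h(\tau)$, with $k\in\Z\setminus\{0\}$ and $h$ smooth and independent of $\lambda$. After an integration by parts, its integral over $[0,\tau]$ has norm at most $C_A/\lambda$, where $C_A$ depends only on $A$ and $\tau_*$. As long as $\|a-A\|_{\ell^1}\le1$, Gronwall's lemma therefore gives
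\[
\|a(\tau)-A(\tau)\|_{\ell^1}\le C_A\lambda^{-1}e^{3D^2\tau_*}.
\]
This proves existence on $[0,\tau_*]$ and convergence. Smoothness follows from Gronwall's lemma and the bounds
$\|(1+|n|)^kF_\lambda(\tau,a)\|_{\ell^1}\le C_k\|a\|_{\ell^1}^2\|(1+|n|)^ka\|_{\ell^1}$ for all $k\ge0$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th:NLS}}
Take $\Lambda$, $\chi_w$ and $b$ from Lemmas \ref{le:set} and \ref{le:signs} and Proposition \ref{pr:toy}. Put $\cM:=m+L^2\eta^2$ and
\[
A_0(\tau):=\sqrt m\,e^{-\ii(2\cM-m)\tau},\qquad
A_{n_{j,w}}(\tau):=\eta\,\chi_w\,e^{-2\ii\cM\tau}\,b_j(\sqrt3\,\eta^2\tau),
\]
with $A_n:=0$ for all other $n$. Then $\sum|A_n|^2=\cM$.

We check that $A$ solves \eqref{res}. The terms with $n_2\in\{n_1,n_3\}$ add up to $(2\cM-|A_n|^2)A_n$. In any other nonzero term, $n_1,n_2,n_3$ form a right triangle. By (b) they lie in a family, and $n$ is the vertex opposite to $n_2$. By (a), the point $n_{j,w}$ lies in one family for each neighbouring index $j\pm1\in\{0,\dots,N\}$. This family contributes
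\[
2A_{n_{j\pm1,w}}\,\bar A_{n_{j,w'}}\,A_{n_{j\pm1,w'}}
=2\eta^3\chi_w\,e^{-2\ii\cM\tau}\,\bar b_j\,b_{j\pm1}^2 .
\]
So \eqref{res} reduces to \eqref{toy} on $\Lambda$, and it clearly holds elsewhere.

Let $\tau_*:=T_0/(\sqrt3\,\eta^2)$ and $T:=\e\tau_*$. Then $T\le\e\mu^{-2}N^8L^2$. By Lemma \ref{le:approx} we can choose $q$ so large that $\|a-A\|_{\ell^1}\le\eta/4$ on $[0,\tau_*]$ and that $R:=qB$ satisfies
\begin{equation}\label{R}
R\eta\ge\e^{-1}(\sqrt m+1)^2\ge1 .
\end{equation}
Define $u$ by \eqref{ansatz} and put $\varphi(t):=-(2\cM-m)t/\e$. Then $u=e^{\ii\varphi}(\sqrt m+r)$ with
\begin{equation}\label{r}
r(t,x)=\eta\,e^{-\ii m\tau}\sum_{j=0}^Nb_j(\sqrt3\,\eta^2\tau)\,G_j(qx,\lambda\tau)+z(t,x),
\qquad\|\widehat z(t)\|_{\ell^1}\le\frac\eta4,\quad z(0)=0 .
\end{equation}

\smallskip\noindent\textbf{Proof of (i).}
We have $\sum_j|b_j|\le\sqrt{N+1}$. Lemma \ref{le:signs} then gives $\|r\|_{L^\infty}\le N^2L\eta=\mu$. Each $G_j$ has $L^2$ terms, so $\|\widehat r\|_{\ell^1}\le NL^2\eta\le L\mu$.

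\smallskip\noindent\textbf{Proof of (ii).}
At $t=0$, the term $j=0$ in \eqref{r} has frequencies of size at most $2R$. Its $L^2$ norm is at most $L\eta$ and its $L^\infty$ norm is at most $1$. By Plancherel's identity and Bernstein's inequality, each derivative multiplies these bounds by at most $2R$. The remaining terms contain $N2^N$ coefficients of size at most $\eta e^{-N^2}$, at frequencies of size at most $2LR$. Their derivatives of order $k\le\lceil s\rceil$ are bounded by $N2^Ne^{-N^2}(2LR)^k\eta$. This is at most $R^k\eta$ when $N$ is large in terms of $s$.

\smallskip\noindent\textbf{Proof of (iii).}
Equation \eqref{NLS} conserves $\int(\e^2|\nabla u|^2+|u|^4)$. By (i), (ii) and \eqref{R},
\[
\|\nabla r(T)\|_{L^2}^2\le\|\nabla r(0)\|_{L^2}^2+\e^{-2}(\sqrt m+1)^4\lesssim(RL\eta)^2 .
\]
Finally let $\xi:=qn_*$. By (c), $|\xi|\ge LR$ and $-n_*\notin\Lambda$. Hence \eqref{r} gives
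\[
|\widehat r(T,\xi)|-|\widehat r(T,-\xi)|\ge\eta\,|b_N(T_0)|-\frac\eta4\ge\frac\eta2 .
\]
This proves Theorem \ref{th:NLS}.\qed

\end{document}
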